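\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\title{Polyhedral embeddings without noncontractible separating cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\maketitle

\begin{abstract}
We show that a 4-regular graph on 36 vertices has a polyhedral embedding in the orientable surface of genus 10 in which every separating cycle is contractible. This disproves Zha's conjecture that face-width 3 forces a noncontractible separating cycle. The construction also gives counterexamples in infinitely many orientable and infinitely many nonorientable surfaces.
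\end{abstract}

\section{Introduction}

Let $S_g$ and $N_k$ denote the orientable surface of genus $g$ and the nonorientable surface of genus $k$. The \emph{face-width} of an embedded graph is the least number of points in which a noncontractible closed curve meets the graph. A surface of genus at least 2 can be split along a closed curve into two pieces, neither of which is a disk, and when the face-width is large, such a curve can be found among the cycles of the graph. Zha and Zhao \cite{ZhaZhao} showed that face-width 6 is enough in orientable surfaces (see also \cite{BMR}) and that face-width 5 is enough in nonorientable ones. Barnette conjectured in the 1980s that every triangulation of such a surface contains a cycle of this kind, and Zha proposed the following generalization (see \cite{ZhaZhao, MoharThomassen, EllinghamZha}):

\begin{conjecture}[Zha]
Every graph embedded with face-width at least 3 in an orientable or nonorientable surface of genus at least 2 has a noncontractible separating cycle.
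\label{conj-zha}
\end{conjecture}

Robertson and Thomas \cite{RobertsonThomas} proved this for the Klein bottle, and Ellingham and Zha \cite{EllinghamZha} showed that face-width 4 suffices in the double torus. Despr\'e and Lazarus \cite{DespreLazarus} refuted a stronger conjecture of Mohar and Thomassen, in which the genera of the two pieces are prescribed. To our knowledge, no counterexample to Conjecture \ref{conj-zha} itself was known in any surface.

Our construction resembles a device in Sun's work \cite{Sun-Matching} on the octahedral graphs $O_n = K_n-(n/2)K_2$. There, an embedding is generated from a log by the additivity rule, and the log is chosen so that the missing edges appear as diagonals of quadrilaterals, where they can be inserted by a flip or with one crossing. Sun arranges this for a perfect matching and then adds handles. We arrange it for half of the edges of $O_{2q}$: the other half quadrangulates a surface, and every missing edge is the diagonal of exactly one face. Instead of inserting the diagonals, we use them as obstructions. In the dual embedding, each one is a vertex at which the boundary of a set of faces may be pinched, and there are so many that almost no boundary is a cycle.

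An embedding is \emph{polyhedral} if the graph is 3-connected and the face-width is at least 3. Our smallest example can be checked by hand:

\begin{theorem}
There is a polyhedral embedding of a 4-regular graph on 36 vertices in $S_{10}$ that has no noncontractible separating cycle.
\label{thm-ten}
\end{theorem}

The conjecture also fails in surfaces of arbitrarily large genus, in both orientability classes:

\begin{theorem}
For every sufficiently large prime $p$, there is a polyhedral embedding of a 4-regular graph on $\binom{p}{2}$ vertices in which every separating cycle bounds a disk with at most four faces. The surface is
$$S_{1+p(p-5)/4} \text{ if } p \equiv 1 \pmod{4}, \qquad N_{2+p(p-5)/2} \text{ if } p \equiv 3 \pmod{4}.$$
\label{thm-primes}
\end{theorem}

The embeddings are built in Section \ref{sec-con}, one residue at a time. Theorem \ref{thm-ten} is proven in Section \ref{sec-nine}, and Theorem \ref{thm-primes} in Section \ref{sec-primes}.

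\section{Background}

We follow Mohar and Thomassen \cite{MoharThomassen} for graph embeddings and Tao and Vu \cite{TaoVu} for additive combinatorics.

An embedding of a simple graph of minimum degree at least 3 is polyhedral exactly when all faces are bounded by cycles and any two faces meet in nothing, one vertex, or one edge \cite[Section 5.5]{MoharThomassen}. A separating cycle is contractible exactly when one of its sides is a disk. A \emph{corner} is a path of two consecutive edges on a face. In a rotation system with twisted edges, a cycle is two-sided exactly when it has an even number of twisted edges.

\subsection{Diagonal quadrangulations}

For $q \geq 5$, let $H_q = K_{q,q}-qK_2$ have vertices $A_x$ and $B_x$, where $x$ ranges over a set of $q$ labels, and edges $A_xB_y$ for $x \neq y$. Joining all pairs of $A$-vertices and all pairs of $B$-vertices turns $H_q$ into $O_{2q}$. A \emph{diagonal quadrangulation} is a cellular embedding $Q$ of $H_q$ with the following properties:
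\begin{enumerate}
\item[(D1)] Every face is bounded by a 4-cycle.
\item[(D2)] Every pair $A_xA_{x'}$, and every pair $B_yB_{y'}$, is a diagonal of exactly one face.
\item[(D3)] If $v_1v_2v_3v_4$ is a 4-cycle in which $v_1v_2v_3$ and $v_2v_3v_4$ are corners of different faces, then the cycle is two-sided.
\end{enumerate}
There are $\binom{q}{2}$ faces, so the Euler characteristic is $q(5-q)/2$. Our counterexamples are the duals $Q^*$ of such embeddings.

\begin{proposition}
The dual of a diagonal quadrangulation is a polyhedral embedding of a 4-regular graph on $\binom{q}{2}$ vertices.
\label{prop-poly}
\end{proposition}
\begin{proof}
Two faces of $Q$ with two common edges would share a diagonal, so $Q^*$ is simple. Its faces are bounded by cycles because no face of $Q$ repeats a vertex. By (D2), two $A$-faces or two $B$-faces of $Q^*$ meet in exactly one vertex. If $A_x$ and $B_y$ lie on a face of $Q$, then they are consecutive on it. Hence the corresponding faces of $Q^*$ meet in exactly one edge if $x \neq y$, and are disjoint if $x = y$.
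\end{proof}

We write a set of vertices of $Q$ as a pair $(X,Y)$, where $X$ and $Y$ are the labels of its $A$-vertices and $B$-vertices. Its \emph{cut} is the set of edges with exactly one end in it. The set is \emph{closed} if, whenever it contains both ends of a diagonal of a face, it contains a third vertex of that face. Equivalently, no face has all four edges in the cut, so the complement of a closed set is closed. The set is \emph{small} if $|X|, |Y| \leq 2$.

\begin{proposition}
Let $C$ be a separating cycle of $Q^*$, and let $(X,Y)$ be the set of faces of $Q^*$ on one side of it. Then $(X,Y)$ is closed, and the edges of $C$ are the duals of the edges in its cut. If $(X,Y)$ is small, then that side is a disk.
\label{prop-closed}
\end{proposition}
\begin{proof}
An edge of $Q^*$ lies on $C$ exactly when its two faces are on different sides. No vertex is incident with four edges of $C$, so $(X,Y)$ is closed.

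The side in question is a regular neighborhood of the subcomplex of $Q$ induced by $(X,Y)$, and it is connected with one boundary curve. If $(X,Y)$ is small, the induced graph is therefore a tree or a 4-cycle. A tree or a facial 4-cycle gives a disk. In a nonfacial 4-cycle, closedness provides a corner at a $B$-vertex and a corner at an $A$-vertex, and these belong to different faces. By (D3), the neighborhood would be an annulus, which has two boundary curves.
\end{proof}

Since the diagonals cover every pair exactly once, closed sets obey a very tight count:

\begin{proposition}
If $(X,Y)$ is closed, then at most $|X|+|Y|$ faces have exactly two vertices in $(X,Y)$, and
$$(|X|-|Y|)^2 \leq |X|+|Y|.$$
In particular, $|Y| \leq 2|X|+1$. If $|X| \leq 1$, then $(X,Y)$ is small.
\label{prop-count}
\end{proposition}
\begin{proof}
Suppose that a face has $i$ of its $A$-vertices and $j$ of its $B$-vertices in the set, so that $(i,j) \neq (2,0), (0,2)$. Then $ij-i(i-1)-j(j-1)$ is 1 if $i=j=1$, and 0 otherwise. Summed over all faces, $ij$ counts each edge inside the set twice. By (D2), the number of faces with $i+j=2$ is thus at most
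$$2|X||Y|-|X|(|X|-1)-|Y|(|Y|-1) = |X|+|Y|-(|X|-|Y|)^2,$$
which must be nonnegative. If $X = \{x\}$, then any two elements of $Y$ are consecutive in the rotation at $A_x$. That rotation has length at least 4, so $|Y| \leq 2$.
\end{proof}

\subsection{Additive tools}

The results in this subsection are not needed for Theorem \ref{thm-ten}. Let $p$ be an odd prime, and let $\chi$ be the quadratic character of $\F_p$. For $U,V \subseteq \F_p$, the \emph{energy} $E(U,V)$ is the number of solutions of $u+v = u'+v'$ with $u,u' \in U$ and $v,v' \in V$. It satisfies $E(U,V)^2 \leq E(U,U)E(V,V)$. A \emph{progression} of dimension $d$ is a set
$$P = \{z_0+n_1g_1+\dotsb+n_dg_d : 0 \leq n_i < N_i\}, \qquad g_i \neq 0.$$
The set $-P$ is a translate of $P$, and the $j$-fold sumset of $P$ has at most $j^d|P|$ elements. The theorem of Balog and Szemer\'edi, combined with Freiman's theorem for abelian groups, gives:

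\begin{proposition}[\cite{BalogSzemeredi, GreenRuzsa}]
For each $c > 0$, there are constants $K$ and $d$ with the following property. If $X \subseteq \F_p$, $|X| < p/K$, and $E(X,X) \geq c|X|^3$, then some progression $P$ of dimension at most $d$ satisfies $|P| \leq K|X|$ and $|X \cap P| \geq |X|/K$.
\label{prop-freiman}
\end{proposition}

We also use Ruzsa's covering lemma \cite[Chapter 2]{TaoVu}: if $|U+V| \leq K|V|$, then $U$ is covered by at most $K$ translates of $V-V$.

For $f\colon \F_p \to \mathbb{R}$, let $\hat f(\xi) = \E_z f(z)e^{-2\pi i\xi z/p}$, and define the Gowers norms by
$$\|f\|_{U^k}^{2^k} = \E_{z \in \F_p,\, h \in \F_p^k} \prod_{\omega \in \{0,1\}^k} f(z+\omega\cdot h).$$
In particular, $\|f\|_{U^2}^4 = \sum_\xi |\hat f(\xi)|^4$.

\begin{proposition}[Gowers \cite{Gowers}; see {\cite[Chapter 11]{TaoVu}}]
Let $L_1, \dotsc, L_k$ be pairwise linearly independent linear forms on $\F_p^2$, where $3 \leq k \leq p$, and let $f_1, \dotsc, f_k\colon \F_p \to [-1,1]$. Then
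$$\Big|\E\prod_i f_i(L_i)\Big| \leq \min_i \|f_i\|_{U^{k-1}}.$$
\label{prop-gowers}
\end{proposition}

\begin{proposition}[Weil; see {\cite[Theorem 5.41]{LidlNiederreiter}}]
Let $f_1, \dotsc, f_r$ be distinct monic irreducible polynomials over $\F_p$ of bounded total degree, and let $\psi_1, \dotsc, \psi_r$ be multiplicative characters, not all trivial. Then $\sum_z \prod_i \psi_i(f_i(z)) = O(\sqrt{p})$.
\label{prop-weil}
\end{proposition}

For all but $O(p^3)$ vectors $h \in \F_p^4$, the sixteen numbers $\omega \cdot h$ are distinct. Hence Proposition \ref{prop-weil} implies that
\begin{equation}
\|\chi\|_{U^4} = O(p^{-1/32}).
\label{eq-chi}
\end{equation}

\section{The constructions}
\label{sec-con}

The labels are the elements of a finite field $\F_q$ of odd order. Let $\Theta$ contain exactly one of $t$ and $-t$ for each $t \neq 0$, and let $a,b \notin \{0,1\}$ be distinct. We take as faces the 4-cycles
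\begin{equation}
[A_x,\; B_{x+at},\; A_{x+t},\; B_{x+bt}], \qquad x \in \F_q,\ t \in \Theta.
\label{eq-faces}
\end{equation}
The two diagonals have differences $\pm t$ and $\pm(a-b)t$, so (D1) and (D2) hold. It remains to choose the parameters so that the faces form a surface satisfying (D3). This surface will be called $Q(q,a)$.

The \emph{difference} of the edge $A_xB_y$ is $y-x$. The four edges of the face (\ref{eq-faces}) have differences
$$at, \quad (a-1)t, \quad (b-1)t, \quad bt.$$
The faces are invariant under translation, so all rotations are determined by the additivity rule from two \emph{logs}. These list the differences around an $A$-vertex and around a $B$-vertex.

\subsection{$q \equiv 1 \pmod{4}$}

Here we set $b = 1-a$, and we call $a$ \emph{admissible} if $a \neq 0$ and $\beta = b/a$ is a primitive element of $\F_q$.

\begin{proposition}
If $a$ is admissible, then $Q(q,a)$ is an orientable diagonal quadrangulation, and every map $z \mapsto mz+n$ with $m \neq 0$ is an automorphism of it. There are $\varphi(q-1)$ admissible values.
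\label{prop-case1}
\end{proposition}
\begin{proof}
The parameters $(x,t)$ and $(x+t,-t)$ describe the same directed 4-cycle. Thus the choice of $\Theta$ is irrelevant, and the affine maps permute the faces. Every edge is traversed once in each direction. The corners at an $A$-vertex have differences $\{d,\beta d\}$, and those at a $B$-vertex have differences $\{d,-\beta d\}$, for all $d \neq 0$. The element $-\beta = \beta^{(q+1)/2}$ is primitive, since $(q+1)/2$ is odd. Hence the logs
$$(1 \quad \beta \quad \beta^2 \quad \dotsc) \qquad\text{and}\qquad (1 \quad {-\beta} \quad (-\beta)^2 \quad \dotsc)$$
each contain every nonzero element once, and the faces form an orientable surface. Property (D3) is then automatic. Each primitive $\beta$ arises from exactly one value $a = 1/(1+\beta)$.
\end{proof}

These orientable maps are classical. The diagonals between $A$-vertices form the self-dual embeddings of $K_q$ studied by Heffter \cite{Heffter} and Biggs \cite{Biggs}, and $Q(q,a)^*$ is the medial map of such an embedding.

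\subsection{$q \equiv 3 \pmod{4}$}

Now let $q = p \geq 7$ be prime, let $\Theta$ be the group of nonzero squares, and set $b = -a$. We call $a$ \emph{admissible} if
$$\chi(a) = \chi(a+2) = \chi(a-2) = \chi(a^2+1) = 1, \qquad \chi(a+1) = \chi(a-1) = -1,$$
and each of the squares $\kappa = (a+1)/(a-1)$ and $\nu = (a^2-1)/a^2$ generates $\Theta$. Unlike in the previous residue, (D3) is a real restriction. The conditions on $a \pm 2$ and $a^2+1$ are there to enforce it.

\begin{proposition}
If $a$ is admissible, then $Q(p,a)$ is a nonorientable diagonal quadrangulation. There are $p^{1-o(1)}$ admissible values.
\label{prop-case3}
\end{proposition}
\begin{proof}
Recall that $\chi(-1) = -1$. In the face (\ref{eq-faces}), the differences $at$ and $-(a+1)t$ are squares, while $(a-1)t$ and $-at$ are not. So every edge lies on exactly two faces. For $d \in \Theta$, the corners at an $A$-vertex have differences $\{d,-d\}$ and $\{-d,\kappa d\}$. With $\sigma = (a-1)/a$, those at a $B$-vertex have differences $\{d,\sigma d\}$ and $\{\sigma d,\nu d\}$. Hence the logs are
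$$(1 \quad {-1} \quad \kappa \quad {-\kappa} \quad \kappa^2 \quad \dotsc) \qquad\text{and}\qquad (1 \quad \sigma \quad \nu \quad \sigma\nu \quad \nu^2 \quad \dotsc).$$
Each contains every nonzero element once, alternating between squares and nonsquares. The faces therefore form a surface, which is nonorientable because $p(5-p)/2$ is odd.

The walk (\ref{eq-faces}) follows these rotations at its second and third vertices, and it runs against them at its fourth and first. Thus an edge is twisted exactly when its difference is a square.

To check (D3), translate the middle edge $v_2v_3$ to $A_0B_d$, and let $\pm$ be the sign of $\chi(d)$. The two faces on this edge have as their other vertices
$$A_{\pm d/a},\ B_{-d} \qquad\text{and}\qquad A_{\pm d/(a\pm 1)},\ B_{-d(a\mp 1)/(a\pm 1)}.$$
The edge $v_4v_1$ joins the $A$-vertex of one pair to the $B$-vertex of the other, so its difference is
$$-d\,\frac{a^2+1}{a(a\pm 1)} \qquad\text{or}\qquad -d\,\frac{a\pm 2}{a\pm 1}.$$
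Both numbers have the same character as $d$. Since the logs alternate, $v_1v_2$ and $v_3v_4$ have the opposite character. The 4-cycle has exactly two twisted edges and is two-sided.

Finally, we count the admissible values. Let $m = (p-1)/2$, which is odd. By Vinogradov's formula, the indicator that a nonzero square $z$ generates $\Theta$ is
$$\frac{\varphi(m)}{m}\sum_{n \mid m}\frac{\mu(n)}{\varphi(n)}\sum_{\operatorname{ord}\psi = n}\psi(z).$$
Multiply these expressions for $\kappa$ and $\nu$ by the six factors $(1\pm\chi(\cdot))/2$ that express the other conditions, and sum over $a \neq 0, \pm 1, \pm 2$. Every term is a product of characters evaluated at the irreducible polynomials $a$, $a\pm 1$, $a\pm 2$, and $a^2+1$. In a term containing $\psi_1(\kappa)\psi_2(\nu)$, the characters at $a$ and $a+1$ are $\psi_2^{-2}$ and $\psi_1\psi_2$, up to factors of $\chi$. As $\psi_1$ and $\psi_2$ have odd order, only the main term has all of its characters trivial. If $m$ has $w$ prime divisors, Proposition \ref{prop-weil} shows that the count is
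$$\frac{1}{64}\left(\frac{\varphi(m)}{m}\right)^2 p + O(4^w\sqrt{p}) = p^{1-o(1)}. \qedhere$$
\end{proof}

\section{The separating cycles}

\subsection{$q = 9$}
\label{sec-nine}

Write $\F_9 = \F_3(i)$ with $i^2 = -1$, and take $a = 1-i$. Then $b = i$, and $\beta = 1-i$ is primitive, so $Q = Q(9,a)$ is a diagonal quadrangulation of $S_{10}$. We denote $u+vi$, for $u,v \in \{0,1,2\}$, by the digit $u+3v$. Row $c$ of the following table lists the pairs $c\pm 1$, $c \pm (1+i)$, $c \pm i$, and $c \pm (1-i)$:
$$\begin{array}{c|cccc}
0 & 12 & 48 & 36 & 57 \\
1 & 02 & 56 & 47 & 38 \\
2 & 01 & 37 & 58 & 46 \\
3 & 45 & 27 & 06 & 18 \\
4 & 35 & 08 & 17 & 26 \\
5 & 34 & 16 & 28 & 07 \\
6 & 78 & 15 & 03 & 24 \\
7 & 68 & 23 & 14 & 05 \\
8 & 67 & 04 & 25 & 13
\end{array}$$
Since $a+b = 1$ and $a-b = 1+i$, each of the 36 faces has one entry as its $A$-diagonal and the cyclically next entry of the same row as its $B$-diagonal. For example, $01|37$ denotes the face $[A_0,B_7,A_1,B_3]$.

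\begin{proof}[Proof of Theorem \ref{thm-ten}]
By Proposition \ref{prop-poly}, $Q^*$ is a polyhedral embedding of a 4-regular graph on 36 vertices. Suppose that $C$ is a noncontractible separating cycle of $Q^*$. Choose its side $(X,Y)$ so that $|X| \leq 4$. This set is closed and not small by Proposition \ref{prop-closed}, so $|X| \geq 2$ by Proposition \ref{prop-count}.

Call an entry of the table \emph{barred} if the cyclically preceding entry is disjoint from $X$. Closedness says that $Y$ contains no barred entry, and that $Y$ meets every entry that follows an entry contained in $X$.

The maps $z \mapsto mz+n$ are transitive on pairs. Viewing $\F_9$ as the affine plane over $\F_3$, the 84 triples form two orbits: 12 lines and 72 triangles, represented by $012$ and $013$. The 126 quadruples form three orbits: 72 sets containing a line, and two orbits of 36 and 18 parallelograms. These are represented by $0123$, $0137$, and $0134$. We may assume that $X$ is one of these representatives.

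\emph{Case 1: $X = 01$.} Then $Y$ meets $37$. The unbarred entries containing 3 are $03$, $34$, and $37$, while $04$, $07$, and $47$ are barred. The unbarred entries containing 7 are $17$, $37$, and $67$, while $13$, $16$, and $36$ are barred. Hence $|Y| \leq 2$, a contradiction.

\emph{Case 2: $X = 013$, $0123$, or $0137$.} Then $Y$ meets $37$, $24$, and $67$, and the entries $27$, $47$, and $36$ are barred. The first two of these exclude $7 \in Y$, and the third excludes $7 \notin Y$.

\emph{Case 3: $X = 012$.} Then $Y$ meets $37$, $56$, and $48$, and all other pairs between $345$ and $678$ are barred. So $Y$ contains one of these two lines and is disjoint from the other. After applying $z \mapsto -z$ if necessary, it contains $345$. Since $04$, $15$, and $23$ are barred, $Y = 345$. The edges
$$A_0B_7,\quad A_1B_7,\quad A_1B_6,\quad A_1B_2,\quad A_1B_8$$
are in the cut, and consecutive ones share the faces $01|37$, $13|67$, $17|26$, and $16|28$. The translation $z \mapsto z+1$ has order 3, preserves $(X,Y)$, and takes the first edge to the last. Thus the duals of these edges and their translates form a cycle contained in $C$. This cycle misses the dual of the cut edge $A_4B_3$, which is impossible.

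\emph{Case 4: $X = 0134$.} Then $Y$ meets $37$, $24$, and $67$, and the entries $23$, $46$, $07$, $47$, and $12$ are barred. If $7 \notin Y$, then $3,6 \in Y$ and $Y$ cannot meet $24$. So $7 \in Y$. It follows in turn that $0,4 \notin Y$, that $2 \in Y$, and that $1,3 \notin Y$. The edges
$$A_0B_3,\quad A_1B_3,\quad A_1B_0,\quad A_4B_0,\quad A_4B_1,\quad A_3B_1,\quad A_3B_4,\quad A_0B_4$$
are in the cut, and cyclically consecutive ones share the faces
$$01|37,\quad 15|03,\quad 14|05,\quad 46|01,\quad 34|16,\quad 23|14,\quad 03|24,\quad 07|34.$$
Their duals form a cycle contained in $C$ that misses the dual of the cut edge $A_2B_7$. This is again impossible.
\end{proof}

\subsection{Large primes}
\label{sec-primes}

Throughout this subsection, $p$ is a sufficiently large prime, $a$ is admissible, $b$ is $1-a$ or $-a$ according to the residue of $p$, and $\varepsilon = 1/1000$. We rule out closed sets in three ranges of $|X|$.

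\begin{lemma}
For each fixed $s$, there are only $O_s(1)$ values of $a$ for which $Q(p,a)$ has a closed set $(X,Y)$ that is not small and has $|X| \leq s$.
\label{lem-small}
\end{lemma}
\begin{proof}
By Proposition \ref{prop-count}, such a set has $|X| \geq 2$ and $|Y| \leq 3s$. It also has two properties that make sense over any field:
\begin{enumerate}
\item[(i)] Any two elements of $X$ can be written as $x$ and $x+t$, where $x+at \in Y$ or $x+bt \in Y$.
\item[(ii)] Any two elements of $Y$ can be written as $x+at$ and $x+bt$, where $x \in X$ or $x+t \in X$.
\end{enumerate}

We first show that over $\mathbb{R}$, with $a > 100$, finite sets satisfying (i), (ii), and $|X| \geq 2$ have $|X|,|Y| \leq 2$. After an affine map, $\min X = 0$ and $\max X = 1$. By (i), there is some $y_0 \in Y$ with $a-1 \leq |y_0| \leq a+1$. For distinct $y,y' \in Y$, written as in (ii), we have $|t| = |y-y'|/(a-b)$ and
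$$y+y' = 2x+(a+b)t = 2(x+t)+(a+b-2)t.$$
One of $x$ and $x+t$ lies in $[0,1]$, and $a+b \in \{0,1\}$. Therefore
\begin{equation}
|y+y'| \leq 2+2|t| \leq 2+\frac{|y-y'|}{a-1}.
\label{eq-real}
\end{equation}
Taking $y' = y_0$ and using $|y-y_0| \leq |y+y_0|+2(a+1)$, we find that every other element of $Y$ is within 5 of $-y_0$. Two such elements would violate (\ref{eq-real}). So $|Y| \leq 2$, and all elements of $Y$ have absolute value at least $a-6$. If $|X| \geq 3$, then two elements of $X$ are at distance at most $1/2$, and (i) gives an element of $Y$ of absolute value at most $1+a/2$. This is a contradiction.

Now fix the sizes of a set as in the statement, and regard its elements as unknowns $x_i$ and $y_j$. For every pair in (i) and (ii), fix its order, the alternative that holds, and the index of the element that it produces. There are $O_s(1)$ ways to make these choices. After clearing the denominator $a-b$, each gives a homogeneous linear system with coefficients in $\Z[a]$.

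Let $a > 100$ be a transcendental real number. By the previous paragraph, every solution over $\mathbb{Q}(a)$ has two equal $x_i$ or two equal $y_j$. A vector space over an infinite field is not a finite union of proper subspaces, so one of the forms $x_i-x_j$ or $y_i-y_j$, with $i \neq j$, vanishes on all solutions. Hence this form, multiplied by some nonzero polynomial $R \in \Z[a]$, is a $\Z[a]$-linear combination of the equations. This polynomial identity remains true in $\F_p$. There, a solution with distinct $x_i$ and distinct $y_j$ forces $R(a) = 0$, and $R$ has $O_s(1)$ roots when $p$ is large.
\end{proof}

For sets of intermediate size, we use the principle that a set of small doubling cannot be nearly invariant under a generic dilation. Over the reals, this goes back to Konyagin and {\L}aba \cite{KonyaginLaba}.

\begin{lemma}
There is an absolute constant $s_0$ such that $Q(p,a)$ has a closed set $(X,Y)$ with $s_0 \leq |X| \leq p^{1-\varepsilon}$ for only $O(p^{1-\varepsilon})$ values of $a$.
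\label{lem-medium}
\end{lemma}
\begin{proof}
Let $s = |X|$, so that $|Y| \leq 3s$, and let $W \subseteq X$ have at least two elements. By closedness, there is some $\lambda \in \{a,b\}$ such that $(1-\lambda)x+\lambda x' \in Y$ for at least $\frac12\binom{|W|}{2} \geq |W|^2/8$ pairs $(x,x') \in W^2$. With $\gamma = \lambda/(1-\lambda)$, the Cauchy--Schwarz inequality gives
\begin{equation}
E(W,\gamma W) \geq \frac{|W|^4}{192s}.
\label{eq-energy}
\end{equation}
Taking $W = X$ shows that $E(X,X) \geq s^3/192$. Let $P$ be the progression given by Proposition \ref{prop-freiman}, where $K$ and $d$ are now absolute constants, and let $D = P-P$.

Apply (\ref{eq-energy}) again with $W = X \cap P$, and let $\gamma$ be the resulting multiplier. Since $E(W,\gamma W) \leq |W|^2|D \cap \gamma D|$, the set $V = D \cap \gamma D$ has $\Omega(s)$ elements. Also $|\gamma D+V| \leq |D+D| = O(s)$. By the covering lemma, $\gamma D$ is covered by $O(1)$ translates of $V-V \subseteq D+D$. By induction, $\gamma^jD$ is covered by $O_j(1)$ translates of the $2^j$-fold sumset of $D$. Thus, with $m = 2d$,
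$$|D+\gamma D+\dotsb+\gamma^{m-1}D| \leq K's$$
for an absolute constant $K'$.

Some side of $P$ has length $N \geq (s/K)^{1/d}$, so $D$ contains $0, g, \dotsc, (N-1)g$ for some $g \neq 0$. Let $n = \lfloor (K's)^{1/m}\rfloor+1$. If $s_0$ is large enough, then $n \leq N$. As $n^m > K's$, two of the sums $\sum_{j<m} n_j\gamma^j$ with $0 \leq n_j < n$ coincide. So $\gamma$ is a root of a nonzero integer polynomial of degree less than $m$ whose coefficients have absolute value at most $(K'p^{1-\varepsilon})^{1/m}$.

There are $O(p^{1-\varepsilon})$ such polynomials. Each is nonzero modulo $p$ and has fewer than $m$ roots, and each value of $\gamma$ comes from at most two values of $a$.
\end{proof}

The dense range has no exceptional values of $a$. Here we need the full strength of Proposition \ref{prop-count}.

\begin{lemma}
There is no closed set $(X,Y)$ in $Q(p,a)$ with $p^{1-\varepsilon} \leq |X| \leq p/2$.
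\label{lem-large}
\end{lemma}
\begin{proof}
Suppose that there is one. Let $u_1 = u_2$ and $u_3 = u_4$ be the indicator functions of $X$ and $Y$, and let $\theta = |X|/p$. By Proposition \ref{prop-count}, each $u_i$ has mean $\theta_i = \theta+O(p^{-1/2})$. On $\F_p^2$, define
$$L_1 = x, \qquad L_2 = x+t, \qquad L_3 = x+at, \qquad L_4 = x+bt,$$
and let $U_i = u_i(L_i)$. Any two of the $L_i$ are independent and uniformly distributed. Let $I(x,t)$ be the indicator that exactly two of the $U_i$ equal 1, and let $\eta = p^{-1/32}$.

We claim that $\E I = O(\eta)$. By Proposition \ref{prop-count}, $I = 1$ for at most $2p$ pairs $(x,t)$ with $t \in \Theta$. If $b = 1-a$, the claim follows from $I(x+t,-t) = I(x,t)$. If $b = -a$, we obtain $\E[(1+\chi(t))I] = O(1/p)$. Moreover, $I$ is a sum of six products $\prod_i f_i(L_i)$ with $f_i \in \{u_i, 1-u_i\}$. Proposition \ref{prop-gowers}, applied to the five forms $L_1, \dotsc, L_4, t$, together with (\ref{eq-chi}), gives $\E[\chi(t)I] = O(\eta)$. This proves the claim.

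Next we show that any three of the $U_i$ are nearly independent. A \emph{relation} on $\{i,j,k\}$ is a nonzero triple $\xi = (\xi_i,\xi_j,\xi_k)$ with $\xi_iL_i+\xi_jL_j+\xi_kL_k = 0$. All three entries are nonzero, and any one of them determines the others. Let $\tau(\xi) = \hat u_i(\xi_i)\hat u_j(\xi_j)\hat u_k(\xi_k)$. Whenever $\{i,j,k,l\} = \{1,2,3,4\}$, we have
$$|(U_j-U_i)(U_k-U_l)| \leq I.$$
Expand the product, multiply it by $\hat u_i(\xi_i)e^{2\pi\sqrt{-1}\,\xi_iL_i/p}$, and average. The terms containing $U_i$ contribute $|\hat u_i(\xi_i)|^2(\theta_l-\theta_k) = O(p^{-1/2})$. Hence, if $\xi$ and $\xi'$ are relations on $\{i,j,k\}$ and $\{i,j,l\}$ with $\xi_i = \xi'_i$, then
\begin{equation}
\tau(\xi) = \tau(\xi')+O(\eta).
\label{eq-move}
\end{equation}

Start with a relation $\xi$ on $\{1,2,3\}$. Pass to $\{1,2,4\}$ keeping the first entry, and return to $\{1,2,3\}$ keeping the second. The ratio $\xi_2/\xi_1$ is $a/(1-a)$ on $\{1,2,3\}$ and $b/(1-b)$ on $\{1,2,4\}$, so we arrive at $\rho\xi$, where
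$$\rho = \frac{b(1-a)}{a(1-b)}.$$
This is $\beta^2$ or $\kappa^{-1}$, according to the residue of $p$, and in both cases it has order $(p-1)/2$.

Let $n = \lceil\eta^{-2/3}\rceil$. The frequencies $\rho^r\xi_1$ for $0 \leq r < n$ are distinct, so by Parseval's identity one of them has $|\hat u_1(\rho^r\xi_1)| \leq n^{-1/2}$. By (\ref{eq-move}),
$$|\tau(\xi)| \leq n^{-1/2}+O(n\eta) = O(\eta^{1/3}).$$
One more use of (\ref{eq-move}) extends this bound to the relations on every other triple. On any triple, $\sum_\xi|\tau(\xi)|^{2/3} \leq 1$ by H\"older's inequality and Parseval's identity. It follows that
$$\E[U_iU_jU_k] = \theta_i\theta_j\theta_k+\sum_\xi\tau(\xi) = \theta^3+O(\eta^{1/9}).$$

In terms of the elementary symmetric polynomials of the $U_i$, we have $I = e_2-3e_3+6e_4$. Writing $\Lambda = \E[U_1U_2U_3U_4]$ and averaging gives
$$\theta^2(1-2\theta)+\Lambda = O(p^{-1/288}).$$
Both terms on the left are nonnegative, and $\theta^2 \geq p^{-1/500}$. Thus $\theta = 1/2-o(1)$ and $\Lambda = o(1)$. Consequently,
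$$\E\prod_i(1-2U_i) = 1-8\theta+24\theta^2-32\theta^3+16\Lambda+o(1) = -1+o(1).$$
By Proposition \ref{prop-gowers}, the function $F = 1-2u_1$ has $\|F\|_{U^3} = 1-o(1)$, while its mean is $o(1)$.

This cannot happen in a group of odd order. Let $f\colon \F_p \to \{-1,1\}$ have mean $m$. For $\xi \neq 0$, the distinct frequencies $\xi$ and $-\xi$ have coefficients of equal modulus, so $|\hat f(\xi)|^2 \leq 1/2$. Hence
$$\|f\|_{U^2}^4 \leq m^4+\frac{1-m^2}{2} \leq \frac{1+m^2}{2}.$$
Apply this to $F$ and to each function $F_h(z) = F(z)F(z+h)$. The means $m_h$ of the latter satisfy $\E_h m_h^2 = \|F\|_{U^2}^4$, so
$$\|F\|_{U^3}^8 = \E_h\|F_h\|_{U^2}^4 \leq \frac{1+\|F\|_{U^2}^4}{2} \leq \frac34+o(1),$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-primes}]
By Propositions \ref{prop-case1} and \ref{prop-case3}, there are $p^{1-o(1)}$ admissible values of $a$. Only $O(p^{1-\varepsilon})$ of them are exceptional in Lemma \ref{lem-medium} or in Lemma \ref{lem-small} with $s = s_0$. Choose any other value. Then $Q(p,a)^*$ is polyhedral by Proposition \ref{prop-poly}, and its orientability and Euler characteristic identify the surface.

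Given a separating cycle, take its side $(X,Y)$ with $|X| \leq p/2$. This set is closed, so it is small by Lemmas \ref{lem-small}, \ref{lem-medium}, and \ref{lem-large}. By Proposition \ref{prop-closed}, that side is a disk with at most four faces.
\end{proof}

Together with the bounds of Zha and Zhao \cite{ZhaZhao}, this narrows down the true thresholds:

\begin{corollary}
The least face-width that forces a noncontractible separating cycle in all surfaces $S_g$, $g \geq 2$, is 4, 5, or 6. For the surfaces $N_k$, $k \geq 2$, it is 4 or 5.
\end{corollary}

\section{Conclusion}

We constructed quadrangulations whose diagonals are exactly the edges missing from an octahedral graph, and showed that their duals refute Conjecture \ref{conj-zha} in both the orientable and the nonorientable case. We have not computed the threshold for $p$ in Theorem \ref{thm-primes}, and we do not have a small nonorientable example. It is also unknown whether genus 10 is the first orientable genus at which the conjecture fails.

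The genera that we obtain form a sparse set. In Sun's construction \cite{Sun-Matching}, a single symmetric embedding reaches a whole range of surfaces through handles and edge flips. Can such operations be performed here without losing too many diagonals, so as to give counterexamples in every surface of large genus?

Our argument relies on a positive proportion of the pairs of faces meeting in a single vertex. A large triangulation has far fewer such pairs, so Barnette's conjecture remains open. The same difficulty arises at face-width 4, which now seems to be the natural hypothesis to test.

\end{document}
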